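\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\Ro}{{\mathbb R^d_0}}
\newcommand{\tp}{\tilde p}
\newcommand{\tP}{\tilde P}
\newcommand{\eps}{\varepsilon}

\title[The fractional Hardy heat kernel]{A short proof of the heat kernel bounds for the fractional Hardy operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47D08, 60J35; Secondary 35K08}
\keywords{fractional Laplacian, Hardy potential, heat kernel}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bogdan, Grzywny, Jakubowski and Pilarczyk on two-sided bounds and continuity of the heat kernel of $\Delta^{\alpha/2}+\kappa|x|^{-\alpha}$, for all positive $\kappa$ up to and including the critical one. The upper bound comes from a single absorption step, with no bootstrap of exponents and no Sobolev inequality.
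\end{abstract}

\maketitle

\section{Main result and introduction}

Fix an integer $d\ge1$ and a number $0<\alpha<2\wedge d$, and write $\Ro=\Rd\setminus\{0\}$. This note concerns the operator
\begin{equation}\label{eq:op}
\Delta^{\alpha/2}+\kappa|x|^{-\alpha},
\end{equation}
where $\Delta^{\alpha/2}=-(-\Delta)^{\alpha/2}$. Put
\[
\kappa_\beta=\frac{2^\alpha\,\Gamma(\frac{\beta+\alpha}2)\,\Gamma(\frac{d-\beta}2)}{\Gamma(\frac\beta2)\,\Gamma(\frac{d-\beta-\alpha}2)},\qquad 0<\beta<d-\alpha .
\]
As $\beta$ runs over $(0,(d-\alpha)/2]$, the number $\kappa_\beta$ increases strictly from $0$ to $\kappa^*:=\kappa_{(d-\alpha)/2}$, the optimal constant of the fractional Hardy inequality \cite{Herbst}. Each $\kappa\in(0,\kappa^*]$ therefore equals $\kappa_\delta$ for exactly one $\delta\in(0,(d-\alpha)/2]$. As in \cite{BGJP}, the heat kernel $\tp$ of \eqref{eq:op} is the sum of the perturbation series, see \eqref{eq:series} below. We prove the following result, which is \cite[Theorem~1.1]{BGJP}.

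\begin{theorem}\label{thm:main}
Let $0<\delta\le(d-\alpha)/2$ and $\kappa=\kappa_\delta$. Then $\tp$ is jointly continuous on $(0,\infty)\times\Ro\times\Ro$, and on this set
\[
\tp(t,x,y)\approx\bigl(1+t^{\delta/\alpha}|x|^{-\delta}\bigr)\bigl(1+t^{\delta/\alpha}|y|^{-\delta}\bigr)\Bigl(t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}\Bigr).
\]
\end{theorem}

The sign $\approx$ means that the ratio of the two sides lies between two positive constants.

For the Laplacian, the critical role of the inverse-square potential was discovered by Baras and Goldstein \cite{BG84}, and weighted heat kernel bounds up to the critical constant are due to Milman and Semenov \cite{MS}. For $\alpha<2$, Bogdan, Dyda and Kim \cite{BDK} showed that $|x|^{-\delta}$ is supermedian for $\tp$. Building on this, Bogdan, Grzywny, Jakubowski and Pilarczyk \cite{BGJP} obtained Theorem~\ref{thm:main}. Its hardest part is the upper bound when both $x$ and $y$ are close to the origin, and they gave two proofs of it. The first lowers the exponent of the singularity step by step, alternating between pointwise and integral estimates \cite[Lemmas~4.2--4.8]{BGJP}. The second identifies a core of the quadratic form, and then applies a Sobolev inequality of Frank, Lieb and Seiringer \cite{FLS} and an abstract theorem of \cite{MS}.

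Kinzebulatov and Semenov \cite{KS} later derived the bounds by desingularizing weights, again starting from a Sobolev embedding. The integral method of \cite{BGJP} was carried over to the half-line by Jakubowski and Maciocha \cite{JM}, and to subordinated Bessel kernels by Bogdan, Jakubowski and Merz \cite{BJM}. Jakubowski and Szczypkowski \cite{JS} have recently simplified and generalized the part of that method which gives the invariance of $|x|^{-\delta}$. The case $\kappa<0$ was settled by Jakubowski and Wang \cite{JW} and by Cho, Kim, Song and Vondra\v cek \cite{CKSV}.

Our argument runs as follows. Let $M(r)$ be the best constant in the upper bound for $t=1$ and $|x|\vee|y|\ge r$. The potential is bounded away from the origin, and this easily gives $M(r)<\infty$ for every $r>0$. Passing from an earlier time to time $1$ by scaling moves points \emph{away} from the origin, so the Chapman--Kolmogorov equation bounds $M(r)$ in terms of itself. The semigroup spends little time in a small ball $B(0,\eps)$, and we arrive at
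\[
M(r)\le M(1)+C\eps^{\theta}M(r)+CM(\eps),
\]
with $C,\theta>0$ independent of $r$ and $\eps$. For small $\eps$ the middle term is absorbed on the left, so $M$ is bounded. The critical constant requires no separate treatment.

Several ingredients are borrowed, although we prove all of them here. Lemmas~\ref{lem:sum} and~\ref{lem:mass} and Proposition~\ref{prop:occ} condense a part of \cite[Section~3]{BGJP}. Lemma~\ref{lem:far} is a variant of an estimate from the same paper, in which we allow an arbitrarily small radius. Averaging the Chapman--Kolmogorov equation in time, and the use of an annulus in the lower bound, also come from \cite{BGJP}. The closest precedent for the absorption is the self-improving argument of \cite[Proposition~3.1]{JW}. It starts from the bound of $\tp$ by the free kernel, which holds for $\kappa<0$ but fails here; the finiteness of $M(r)$ takes its place. What we add is this form of the absorption, together with short derivations of the lower bound and of the continuity. From the literature we take only the classical formulas \eqref{eq:p} and \eqref{eq:riesz} for the free kernel. The description of the quadratic form in \cite[Section~5]{BGJP} is a separate result, which we neither use nor reprove.

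Section~\ref{sec:prel} introduces the two kernels. Section~\ref{sec:int} contains the integral estimates, and Section~\ref{sec:est} deduces Theorem~\ref{thm:main} from them.

\section{Preliminaries}\label{sec:prel}

The letters $c,C$ stand for positive constants which depend only on $d,\alpha,\delta$ and on the parameters shown as subscripts, and which may change from line to line. Spatial variables range over $\Ro$. Integrals of nonnegative functions are interchanged by Tonelli's theorem without comment. We write
\[
h_\beta(x)=|x|^{-\beta},\qquad h=h_\delta,\qquad H=1+h,\qquad q=\kappa h_\alpha .
\]

\subsection{The free semigroup}
Let $p_t$ be the continuous probability density on $\Rd$ with Fourier transform $e^{-t|\xi|^\alpha}$. Put $p(t,x,y)=p_t(y-x)$ and $P_tf=p_t*f$. Then $p_s*p_t=p_{s+t}$, $p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x)$ and, by \cite{BG60},
\begin{equation}\label{eq:p}
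p_t(x)\approx t^{-d/\alpha}\wedge\frac t{|x|^{d+\alpha}}\approx\frac{t}{(t^{1/\alpha}+|x|)^{d+\alpha}}.
\end{equation}
For $0<\beta<d$ and $a=(d-\beta)/\alpha$ we have
\begin{equation}\label{eq:riesz}
\int_0^\infty\frac{u^{a-1}}{\Gamma(a)}\,p_u(x)\,du=A_\beta h_\beta(x),\qquad
A_\beta=\frac{\Gamma(\frac\beta2)}{2^{d-\beta}\pi^{d/2}\,\Gamma(\frac{d-\beta}2)},
\end{equation}
since both sides are the Riesz kernel with Fourier transform $|\xi|^{\beta-d}$; see \cite[Chapter~V, \S1]{Stein} or \cite[(25)]{BDK}. If $0<\beta<d-\alpha$, then $a>1$ and $A_{\beta+\alpha}=\kappa_\beta A_\beta$, so
\[
\kappa_\beta\int_0^\infty P_sh_{\beta+\alpha}\,ds
=\frac1{A_\beta}\int_0^\infty\!\!\int_0^\infty\frac{u^{a-2}}{\Gamma(a-1)}\,p_{s+u}\,du\,ds
=\frac1{A_\beta}\int_0^\infty\frac{v^{a-1}}{\Gamma(a)}\,p_v\,dv=h_\beta .
\]
Splitting the first integral at $s=t$, as in \cite[Section~2.1]{JS}, we get
\begin{equation}\label{eq:dynkin}
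h_\beta=P_th_\beta+\kappa_\beta\int_0^tP_sh_{\beta+\alpha}\,ds,\qquad t>0,\quad 0<\beta<d-\alpha .
\end{equation}

Let us also check the monotonicity of $\kappa_\beta$. The digamma function $\psi$ is strictly concave on $(0,\infty)$, so $D(u)=\psi(u+\alpha/2)-\psi(u)$ is strictly decreasing. Hence
$2\frac{d}{d\beta}\log\kappa_\beta=D(\frac\beta2)-D(\frac{d-\alpha-\beta}2)>0$ for $0<\beta<(d-\alpha)/2$. In particular, $\kappa_\beta<\kappa$ for $0<\beta<\delta$.

\subsection{The perturbation series}
Define
\begin{equation}\label{eq:series}
\tp=\sum_{n=0}^\infty p^{(n)},\qquad p^{(0)}=p,\qquad
p^{(n)}(t,x,y)=\int_0^t\!\int_\Rd p^{(n-1)}(s,x,z)q(z)p(t-s,z,y)\,dz\,ds .
\end{equation}
The operators with kernels $\tp(t,\cdot,\cdot)$ and $p^{(n)}(t,\cdot,\cdot)$ are denoted by $\tP_t$ and $P^{(n)}_t$. Written out in full, $p^{(n)}(t,x,y)$ is the integral of
\begin{equation}\label{eq:chain}
p(s_1,x,z_1)\,q(z_1)\,p(s_2-s_1,z_1,z_2)\cdots q(z_n)\,p(t-s_n,z_n,y)
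\end{equation}
over $0<s_1<\dots<s_n<t$ and $z_1,\dots,z_n\in\Rd$. The following standard identities in $[0,\infty]$ (cf.\ \cite{BHJ}) can be read off from this. Reversing the order of the variables shows that $\tp(t,x,y)=\tp(t,y,x)$. Summing the recursion in \eqref{eq:series} gives Duhamel's formula
\begin{equation}\label{eq:duhamel}
\tp(t,x,y)=p(t,x,y)+\int_0^t\!\int_\Rd\tp(s,x,z)q(z)p(t-s,z,y)\,dz\,ds .
\end{equation}
The substitution $s_j\mapsto ts_j$, $z_j\mapsto t^{1/\alpha}z_j$ gives the scaling
\begin{equation}\label{eq:scaling}
\tp(t,x,y)=t^{-d/\alpha}\,\tp(1,t^{-1/\alpha}x,t^{-1/\alpha}y).
\end{equation}
Finally, sorting by the number $k$ of the times $s_j$ smaller than $s$, we see that $p^{(n)}(s+t,x,y)=\sum_{k=0}^n\int p^{(k)}(s,x,z)p^{(n-k)}(t,z,y)\,dz$. Hence the Chapman--Kolmogorov equation holds:
\begin{equation}\label{eq:CK}
\tp(s+t,x,y)=\int_\Rd\tp(s,x,z)\tp(t,z,y)\,dz .
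\end{equation}

\section{Integral estimates}\label{sec:int}

The goal of this section is the following proposition.

\begin{proposition}\label{prop:occ}
We have $\tP_1h=h$. Moreover, if $0<\beta<\delta$, then
\begin{equation}\label{eq:occ}
\int_0^1\tP_sh_{\beta+\alpha}\,ds\le C_\beta H .
\end{equation}
\end{proposition}

We prove it after three lemmas. For given $t>0$ and $x\in\Ro$ we abbreviate
\[
a_n(\beta)=\int_0^tP^{(n)}_sh_{\beta+\alpha}(x)\,ds .
\]

\begin{lemma}\label{lem:sum}
For $0<\beta\le\delta$ and $N\ge0$, the numbers $a_N(\beta)$ are finite and
\begin{equation}\label{eq:sum}
h_\beta(x)+(\kappa-\kappa_\beta)\sum_{n=0}^{N-1}a_n(\beta)=\sum_{n=0}^NP^{(n)}_th_\beta(x)+\kappa_\beta a_N(\beta).
\end{equation}
In particular, $\tP_th\le h$ and $\kappa a_N(\delta)\le h(x)$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:dynkin} says that $h_\beta(x)=P^{(0)}_th_\beta(x)+\kappa_\beta a_0(\beta)$. Now write \eqref{eq:dynkin} at the point $z$ and time $t-s$, and integrate it against $p^{(n-1)}(s,x,z)q(z)\,dz\,ds$ over $\Rd\times(0,t)$. Since $qh_\beta=\kappa h_{\beta+\alpha}$, the recursion in \eqref{eq:series} gives
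\[
\kappa a_{n-1}(\beta)=P^{(n)}_th_\beta(x)+\kappa_\beta a_n(\beta),\qquad n\ge1 .
\]
By induction all $a_n(\beta)$ are finite, and adding these equalities yields \eqref{eq:sum}. For $\beta=\delta$ the left side of \eqref{eq:sum} is $h(x)$, whence the last assertion.
\end{proof}

\begin{lemma}\label{lem:far}
For every $r>0$,
\[
\tp(1,x,y)\le C_r\bigl[p(1,x,y)+h(x)p_1(y)\bigr],\qquad x\in\Ro,\quad|y|\ge r .
\]
\end{lemma}

\begin{proof}
Let $B=B(0,r/2)$ and $\lambda=\kappa(r/2)^{-\alpha}$, so that $q\le\lambda$ outside $B$. Split the integral of \eqref{eq:chain}, with $t=1$, according to the last index $k$ such that $z_k\in B$; put $k=0$ if there is none. For $j>k$ we bound $q(z_j)$ by $\lambda$ and integrate out $z_j$ and $s_j$. This gives
\[
p^{(n)}(1,x,y)\le\frac{\lambda^n}{n!}\,p(1,x,y)+\sum_{k=1}^n\frac{\lambda^{n-k}}{(n-k)!}\int_0^1\!\int_Bp^{(k-1)}(s,x,z)q(z)p(1-s,z,y)\,dz\,ds .
\]
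If $z\in B$ and $|y|\ge r$, then $|y-z|\ge|y|/2$, so $p(1-s,z,y)\le C_rp_1(y)$ by \eqref{eq:p}. Summing over $n$, we obtain
\[
\tp(1,x,y)\le e^\lambda\bigl[p(1,x,y)+C_r\,p_1(y)I(x)\bigr],\qquad I(x):=\int_0^1\!\int_B\tp(s,x,z)q(z)\,dz\,ds .
\]
For $z\in B$ and $0<u\le1$ we have $P_uh(z)\ge\int p_1(w)(r+|w|)^{-\delta}\,dw=:c_r>0$. Integrating \eqref{eq:duhamel} against $h(y)\,dy$ and using Lemma~\ref{lem:sum}, we get $c_rI(x)\le\tP_1h(x)\le h(x)$.
\end{proof}

\begin{lemma}\label{lem:mass}
We have $\int_0^1\tP_sq\,ds\le CH$, and $\tP_tH\le CH$ for $0<t\le1$.
\end{lemma}

\begin{proof}
For $|y|<1$ we use $1\le h(y)$ and $\tP_1h\le h$, and for $|y|\ge1$ we use Lemma~\ref{lem:far}. This shows that $\tP_11(x)=\int\tp(1,x,y)\,dy\le CH(x)$. By \eqref{eq:duhamel}, $\tP_t1=1+\int_0^t\tP_sq\,ds$, which increases with $t$. Together with $\tP_th\le h$, this gives both claims.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:occ}]
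Take $t=1$ and $0<\beta<\delta$. Since $h_\beta\le H$ and $h_{\beta+\alpha}\le h_{\delta+\alpha}+h_\alpha$, Lemmas~\ref{lem:sum} and~\ref{lem:mass} show that the right side of \eqref{eq:sum} is at most
\[
\tP_1H(x)+\kappa a_N(\delta)+\int_0^1\tP_sq(x)\,ds\le CH(x).
\]
Thus $(\kappa-\kappa_\beta)\sum_{n=0}^\infty a_n(\beta)\le CH(x)$, which is \eqref{eq:occ}. In particular $a_N(\beta)\to0$, and letting $N\to\infty$ in \eqref{eq:sum} we find that $h_\beta\le\tP_1h_\beta$. Now let $\beta\uparrow\delta$. By dominated convergence, with majorant $H$, we get $h\le\tP_1h$. The opposite inequality is in Lemma~\ref{lem:sum}.
\end{proof}

\section{Bounds and continuity of the heat kernel}\label{sec:est}

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
For all $x,y\in\Ro$ we have $\tp(1,x,y)\le CH(x)H(y)p(1,x,y)$.
\end{lemma}

\begin{proof}
Consider the nonincreasing function
\[
M(r)=\sup\Bigl\{\frac{\tp(1,x,y)}{H(x)H(y)p(1,x,y)}:\ x,y\in\Ro,\ |x|\vee|y|\ge r\Bigr\},\qquad r>0 .
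\]
If $|x|\le|y|$, then $p_1(y)\le Cp(1,x,y)$ by \eqref{eq:p}. So Lemma~\ref{lem:far} and symmetry show that $M(r)<\infty$ for each $r>0$. We have to bound $M(r)$ uniformly in $r$.

Fix $\beta\in(0,\delta)$ such that $\theta:=\beta+\alpha-\delta>0$. Let $r,\eps\in(0,1)$; the constants below depend on neither of them. Let $|y|\ge r$ and $1/2\le t\le1$. Multiplying a point by $t^{-1/\alpha}\ge1$ does not decrease its norm, and so does not increase $H$. Since $p_1$ is bounded, \eqref{eq:scaling} gives
\[
\tp(t,z,y)\le C\,M(r\vee|z|)\,H(z)H(y),\qquad z\in\Ro .
\]
If $|z|\ge\eps$, then $M(r\vee|z|)\le M(\eps)$. If $|z|<\eps$, then $H(z)\le2h(z)\le2\eps^\theta h_{\beta+\alpha}(z)$. In both cases
\[
\tp(t,z,y)\le CH(y)\bigl[\eps^\theta M(r)\,h_{\beta+\alpha}(z)+M(\eps)H(z)\bigr].
\]
We insert this into \eqref{eq:CK}, averaged in time, and apply \eqref{eq:occ} and Lemma~\ref{lem:mass}. For all $x\in\Ro$ and $|y|\ge r$,
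\[
\tp(1,x,y)=2\int_0^{1/2}\!\!\int_\Rd\tp(s,x,z)\tp(1-s,z,y)\,dz\,ds\le CH(x)H(y)\bigl[\eps^\theta M(r)+M(\eps)\bigr].
\]
For $|x|\vee|y|<1$ we have $p(1,x,y)\ge c$, and the other pairs $x,y$ are covered by $M(1)$. By symmetry, therefore,
\[
M(r)\le M(1)+C_0\bigl[\eps^\theta M(r)+M(\eps)\bigr]
\]
with $C_0$ independent of $r$ and $\eps$. Choose $\eps$ so that $C_0\eps^\theta\le1/2$. As $M(r)$ is finite, we conclude that $M(r)\le2M(1)+2C_0M(\eps)$ for all $r\in(0,1)$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lem:lower}
For all $x,y\in\Ro$ we have $\tp(4,x,y)\ge cH(x)H(y)p(4,x,y)$.
\end{lemma}

\begin{proof}
It is enough to obtain one of the two weights:
\begin{equation}\label{eq:one}
\tp(2,x,y)\ge cH(x)p(2,x,y),\qquad x,y\in\Ro .
\end{equation}
Indeed, \eqref{eq:CK}, symmetry and \eqref{eq:one} then give
\[
\tp(4,x,y)\ge c^2H(x)H(y)\int_\Rd p(2,x,z)p(2,z,y)\,dz=c^2H(x)H(y)p(4,x,y).
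\]
For $|x|\ge1$, \eqref{eq:one} holds because $\tp\ge p$ and $H(x)\le2$. Let $|x|<1$. By Lemma~\ref{lem:upper} and \eqref{eq:p}, $\tp(1,x,z)\le Ch(x)H(z)p_1(z)$. The function $hHp_1$ is integrable, since $2\delta<d$. So there is an annulus $K=\{1/R\le|z|\le R\}$, independent of $x$, such that $\int_{K^c}\tp(1,x,z)h(z)\,dz\le h(x)/2$. Since $\tP_1h=h$, it follows that
\[
R^\delta\int_K\tp(1,x,z)\,dz\ge\int_K\tp(1,x,z)h(z)\,dz\ge\frac{h(x)}2\ge\frac{H(x)}4 .
\]
For $z\in K$ we have $\tp(1,z,y)\ge p(1,z,y)\ge cp(2,x,y)$ by \eqref{eq:p}. Now \eqref{eq:one} follows from $\tp(2,x,y)\ge\int_K\tp(1,x,z)\tp(1,z,y)\,dz$.
\end{proof}

\subsection{Continuity}

\begin{lemma}\label{lem:cont}
The function $\tp(2,\cdot,\cdot)$ is continuous on $\Ro\times\Ro$.
\end{lemma}

\begin{proof}
Let $x_n\to x$ in $\Ro$. Put $f_n=\tp(1,x_n,\cdot)h$ and $f=\tp(1,x,\cdot)h$. The integrand \eqref{eq:chain} is nonnegative and continuous in $x$, so $\liminf f_n\ge f$ by Fatou's lemma. By Proposition~\ref{prop:occ}, $\int f_n=h(x_n)\to h(x)=\int f$. As in Scheff\'e's lemma, dominated convergence gives
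\[
\|f_n-f\|_{L^1}=2\int(f-f_n)_++\int f_n-\int f\longrightarrow0 .
\]
Let $L\subset\Ro$ be compact. The function $(1+|z|^\delta)p_1(z)$ is bounded, so Lemma~\ref{lem:upper} and \eqref{eq:p} give $\tp(1,z,y)\le C_Lh(z)$ for $z\in\Ro$ and $y\in L$. By \eqref{eq:CK},
\[
\sup_{y\in L}|\tp(2,x_n,y)-\tp(2,x,y)|\le C_L\|f_n-f\|_{L^1}\longrightarrow0 .
\]
Thus $\tp(2,x,y)$ is continuous in $x$, locally uniformly in $y$. Being symmetric, it is jointly continuous.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By \eqref{eq:scaling}, the ratio
\[
\frac{\tp(t,x,y)}{(1+t^{\delta/\alpha}|x|^{-\delta})(1+t^{\delta/\alpha}|y|^{-\delta})\,p(t,x,y)}
\]
is invariant under $(t,x,y)\mapsto(\rho^\alpha t,\rho x,\rho y)$ for every $\rho>0$. It is bounded above for $t=1$ by Lemma~\ref{lem:upper}, and bounded away from zero for $t=4$ by Lemma~\ref{lem:lower}. Both bounds therefore hold for all $t>0$, and \eqref{eq:p} turns them into the stated estimate. Joint continuity in $(t,x,y)$ follows from Lemma~\ref{lem:cont} and \eqref{eq:scaling}. \qed

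\end{document}
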